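# An explicit improvement of the bound 1+k² for the dimension of quasicircles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D(k)$ be the supremum of the Hausdorff dimensions of $k$-quasicircles. We prove that $D(k)\le 1+k^2-\frac{k^2(1-k^2)}{25(1+8k)}$ for all $0<k<1$. In particular, the maximal asymptotic variance of the Beurling transform satisfies $\Sigma^2\le 0.96$. We also prove that $D(k)=1+\Sigma^2k^2+O(k^4)$, which answers a question of Ivrii.

## 1. Introduction

A $k$-quasicircle is the image of a circle under a quasiconformal map whose Beltrami coefficient has norm at most $k$.

### Previous results

Smirnov [S] proved Astala's conjecture [A2] that $D(k)\le1+k^2$.

Astala, Ivrii, Perälä and Prause [AIPP] introduced $\Sigma^2$, the supremum of the asymptotic variances of Beurling transforms of functions $|\mu|\le\mathbf 1_{\mathbb D}$. They showed that $0.879<\Sigma^2\le1$. Ivrii [I] proved
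$$D(k)=1+\Sigma^2k^2+O(k^{8/3-\epsilon})\qquad(k\to0),\tag{1}$$
and asked whether the expansion continues to third order.

Hedenmalm [H1] proved that $\Sigma^2=1-\rho_{\mathbb H}$, where $\rho_{\mathbb H}$ is his hyperbolic zero packing constant, and that $\rho_{\mathbb H}>3.21\cdot10^{-5}$. He suggested that the error in (1) should be $O(k^3)$. Prause observed that these results imply $D(k)<1+k^2$ for every $k\in(0,1)$. This is reported, without an explicit bound, in [I] and [H1].

Recently Hedenmalm [H2] computed the discrepancy of the $\{12,3\}$ lattice, which gives $\rho_{\mathbb H}\le0.05231\ldots$, and conjectured that $\rho_{\mathbb H}\ge0.05221\ldots$.

### New results

**Theorem A.** *For every $0<k<1$,*
$$D(k)\le 1+k^2-\frac{k^2(1-k^2)}{25(1+8k)}.$$
*Hence, by (1), $\Sigma^2\le 24/25$ and $\rho_{\mathbb H}\ge 1/25$.*

This raises the lower bound of [H1] for $\rho_{\mathbb H}$ by a factor of more than $1000$, though it does not reach the conjectured value. By the computation in [H2], the number $25$ cannot be replaced by $19$.

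**Theorem B.** *There is an absolute constant $C$ such that, for $0<k<1$,*
$$1+k^2\,\frac{\Sigma^2-k^2}{1-\Sigma^2k^2}\le D(k)\le 1+\Sigma^2k^2+Ck^4 .$$
*In particular, $D(k)=1+\Sigma^2k^2+O(k^4)$.*

We use Astala's entropy method [A2] and Smirnov's symmetric holomorphic motion [S]. The link between its quasisymmetric and quasicircle directions comes from [S] and [PS]. The idea that zeros of holomorphic functions force a loss in the Cauchy–Schwarz inequality is Hedenmalm's [H1].

The main new ingredient of Theorem A is a weighted form of that loss (Proposition 2), proved from Bochner's identity by an explicit pointwise inequality. Theorem B rests on a stopping-time version of the fractal approximation of [AIPP] and [I]. No computer calculation is needed, and all decimals in identities are exact.

## 2. Preliminaries

We use three standard facts; see [AIM].

**(Q) Quasisymmetry.** If $f:\mathbb C\to\mathbb C$ is $K$-quasiconformal and $x=|a-b|/|a-c|$, then
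$$|f(a)-f(b)|\le C_K\max(x^K,x^{1/K})\,|f(a)-f(c)|.$$

**(A) Area distortion [A2].** For such $f$, a disc $B$ and a measurable set $E\subset B$, we have $|f(E)|/|f(B)|\le C_K(|E|/|B|)^{1/K}$.

**(V) Variation.** Let $f_s$ fix $0,1,\infty$ and have Beltrami coefficient $\alpha+s\dot\alpha$. Then $f_s$ is holomorphic in $s$ and, with $f=f_0$,
$$\frac{d}{ds}\Big|_{0}\log(f_s(a)-f_s(b))=-\frac1\pi\int_{\mathbb C}\hat\alpha(w)\Big[\frac1{(w-f(a))(w-f(b))}-\frac1{w(w-1)}\Big]dA(w),$$
where $\hat\alpha$ does not depend on $a,b$ and $|\hat\alpha\circ f|=|\dot\alpha|/(1-|\alpha|^2)$.

Let $\mathcal M$ be the set of $\mu$ with $\|\mu\|_\infty\le1$ and $\mu(\bar z)=\overline{\mu(z)}$. For $\mu\in\mathcal M$ and $\lambda\in\mathbb D$, let $f_\lambda$ fix $0,1,\infty$ and have Beltrami coefficient $\lambda\mu$. For real $\lambda$, it restricts to an increasing homeomorphism of $\mathbb R$.

By [S, Theorem 2], every $k$-quasicircle is a Möbius image of $f_{ik}(\mathbb R\cup\{\infty\})$ for some $\mu\in\mathcal M$. Since $\mathcal M$ is invariant under real affine changes of variable,
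$$D(k)=\sup_{\mu\in\mathcal M}\dim_H f_{ik}[0,1].$$

Let $n=2^N$ and $r_j(\lambda)=f_\lambda(j/n)-f_\lambda((j-1)/n)$. For a probability vector $\nu=(\nu_1,\dots,\nu_n)$, put
$$h=-\sum\nu_j\log\nu_j,\qquad \Lambda(\lambda)=-\sum\nu_j\log r_j(\lambda),$$
with the branches that are real at $0$. Jensen's inequality gives
$$h-p\operatorname{Re}\Lambda(\lambda)\le\log\sum|r_j(\lambda)|^p,\tag{2}$$
with equality when $\nu_j$ is proportional to $|r_j(\lambda)|^p$.

By (Q), there are disjoint discs of radii $c|r_j(\lambda)|$ centred on $f_\lambda[0,1]$. So $\sum|r_j(\lambda)|^2\le C$, locally uniformly in $\lambda$, and (2) gives $2\operatorname{Re}\Lambda-h\ge-C$. Also $\Lambda(0)=\log n$.

Hence any sequence of probability vectors with $N\to\infty$ has a subsequence along which
$$\Lambda/\log n\to\ell\ \text{ locally uniformly in }\mathbb D,\qquad h/\log n\to\delta\in[0,1].$$
We call $(\ell,\delta)$ a *limit pair* of $\mu$. The function $\ell$ is holomorphic, is real on $(-1,1)$, and satisfies
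$$\ell(0)=1,\qquad \operatorname{Re}(2\ell-\delta)\ge0,\qquad \ell\ge\delta\ \text{ on }(-1,1).\tag{3}$$
The last property is (2) with $p=1$. By the minimum principle, $\operatorname{Re}\ell>0$.

**Lemma 1.** *With the supremum taken over the limit pairs of $\mu$,*
$$\dim_H f_{ik}[0,1]\le\sup\frac{\delta}{\operatorname{Re}\ell(ik)}\le\overline{\dim}_M f_{ik}[0,1].$$

*Proof.* Let $p$ exceed the supremum, and take $\nu_j$ proportional to $|r_j(ik)|^p$. By equality in (2), $\sum|r_j(ik)|^p\to0$ along a subsequence. The image of the $j$-th interval has diameter at most $C|r_j(ik)|$, so the Hausdorff dimension is at most $p$.

If $p$ exceeds the upper Minkowski dimension, the disjoint discs show that $\sum|r_j(ik)|^p$ is bounded. Then (2) gives $\delta\le p\operatorname{Re}\ell(ik)$ for every limit pair. ∎

## 3. A weighted zero packing inequality

Let $\Phi$ be holomorphic in $\mathbb H=\{z=x+iy:y>0\}$, with $P=\operatorname{Re}\Phi>0$. Put
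$$u=\frac{y|\Phi'|}{P},\qquad dm=P\,\frac{dx\,dy}{y}.$$
The Schwarz–Pick lemma gives $u\le1$.

**Proposition 2.** *Let $0<t\le0.3$ and $\varepsilon=(1-t)/25$. For every polygon $\mathcal R\Subset\mathbb H$,*
$$\int_{\mathcal R}(u-t)^2dm\ \ge\ \varepsilon t^2m(\mathcal R)-C_t\int_{\partial\mathcal R}P\,|dz|,$$
*where $C_t$ depends only on $t$.*

### 3.1. Auxiliary functions

Let $p(\xi)=1-0.7\xi-0.08\xi^2$. Define a Lipschitz function $\xi=\xi(U)\in[0,1]$ of $U\ge0$ as follows:

- $\xi=1$ for $U\le0.2486$;
- $U=1.13\,p(\xi)$ in the *middle range* $0.2486\le U\le1.13$;
- $\xi=0$ for $U\ge1.13$.

Put
$$\sigma=1-\xi,\quad \omega=\sigma^2(14.625-3\sigma),\quad \Omega(U)=\int_0^U\omega\,\frac{dU'}{U'},\quad \psi(U)=\int_1^U(10\sigma-2\Omega)\frac{dU'}{U'}.$$

**Lemma 3.** *For all $U\ge0$:*

(a) $\xi^2(20.25+6\xi)+\Omega\le3.36+41(U-1)^2$;

(b) $(5.5-\Omega)U^2\le3.2$;

(c) $U|\psi|\le\frac13+12(U-1)^2$.

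*Proof.* Since $p=0.08(\sigma+\frac14)(11-\sigma)$,
$$\Omega_1:=\Omega(1.13)=\int_0^1\frac{\omega\,d\sigma}{\sigma+1/4}-\int_0^1\frac{\omega\,d\sigma}{11-\sigma}.$$
The first integral equals $\frac{91}{32}+\frac{123}{128}\log5\in(4.39,4.391)$. The second lies in $[0.4,0.4125]$, because $\frac1{11}+\frac\sigma{121}\le\frac1{11-\sigma}\le\frac1{10}$. Thus $3.97<\Omega_1<4$.

For $U\ge1.13$ we have $\Omega=\Omega_1+11.625\log(U/1.13)$. In the middle range, polynomial division gives
$$-\frac{d\Omega}{d\xi}=\frac{\omega\,(0.7+0.16\xi)}{p}=8.1375-6.61875\xi-3.284625\xi^2+\xi^3\,\frac{0.1712625+0.21723\xi}{p}.$$
As $0.22\le p\le1$, the last fraction lies in $[0.16,1.8]$. Integrating, we get
$$3.97-8.14\xi+3.3\xi^2\le\Omega\le4-8.13\xi+3.31\xi^2+1.1\xi^3-0.04\xi^4.\tag{4}$$

(a) In the middle range, $U-1=0.13-0.791\xi-0.0904\xi^2$. By (4), the right side of (a) minus the left side is at least
$$\begin{aligned}&0.052-0.303\xi+1.129\xi^2-1.237\xi^3+0.375\xi^4\\&\qquad=\sigma^2(0.052\sigma^2-0.095\sigma\xi+0.532\xi^2)+0.32\sigma\xi^3+0.016\xi^4 .\end{aligned}$$
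This is positive, since the quadratic form in parentheses is positive definite.

Below the middle range, the left side of (a) is constant and the right side decreases in $U$. Above it, the left side has derivative at most $11.625/1.13<10.3$, and the right side has derivative at least $10.66$.

(b) In the middle range, (4) and the AM–GM inequality give
$$(5.5-\Omega)U^2\le8.14\,(0.791)^2(\xi+0.188)(\tfrac{10}7-\xi)^2\le5.1\cdot\tfrac4{27}(1.617)^3<3.2 .$$
Below that range, (b) is clear. For $U=1.13e^r$ with $r\ge0$, the left side is at most $1.53(1.13)^2(1-2r)e^{2r}<2$.

(c) In the middle range, (4) gives
$$2-2.56\xi\le10\sigma-2\Omega\le2.06+6.28\xi-6.6\xi^2\le3.6 .$$
So $|10\sigma-2\Omega|\le3.6$ for $U\le1$. For $U\ge1$ we have $\xi<0.2$, and therefore $-23.25\log U\le10\sigma-2\Omega\le3.6$.

Put $d=|U-1|$. We have $U|\log U|\le d+d^2/2$ and $U\log^2U\le d^2$. Hence
$$U|\psi|\le\max(3.6d+1.8d^2,\ 11.625d^2)\le\tfrac13+12d^2.\qquad∎$$

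### 3.2. Proof of Proposition 2

In this subsection $\nabla$, $\operatorname{div}$, $\Delta$ and lengths of vectors refer to the hyperbolic metric $|dz|/y$.

Put $b_1=\nabla\log y$ and $b_2=\nabla\log P$. Then $|b_1|=1$, $|b_2|=u$, $\operatorname{div}b_1=-1$ and $\operatorname{div}b_2=-u^2$. The divergence with respect to $m$ is
$$\operatorname{Div}Y=\operatorname{div}Y+Y\cdot(b_1+b_2).$$
We have $\operatorname{Div}b_1=\operatorname{Div}b_2=b_1\cdot b_2$. Hence, for any function $W$,
$$\mathcal LW:=\Delta W+2b_2\cdot\nabla W=\operatorname{Div}\big(\nabla W-W(b_1-b_2)\big).$$

Let $U=u/t$. We shall find a locally Lipschitz vector field $Y$ with $|Y|\le C_t$ and
$$\operatorname{Div}Y+(41+12t)(U-1)^2\ge1.64-\tfrac t3-3.2t^2\quad\text{a.e.}\tag{5}$$
The right side is at least $(41+12t)\varepsilon$, because $68t\le 62/3$. So integrating (5) against $m$ and applying the divergence theorem proves the proposition.

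Off the zeros of $\Phi'$, the function $v=\log u$ satisfies $\Delta v=-(1-u^2)$. If $u$ is constant, it is therefore $0$ or $1$, and the proposition is trivial. Otherwise $v$ is real-analytic and nonconstant, so its critical set and its level sets are null. We compute off such sets.

**Step 1: Bochner's identity.** Put
$$q=|\nabla v|^2,\quad s=\frac2{2+q},\quad\zeta=1-s,\quad L=\log(|\nabla u|^2+2u^2)=2v+\log(2+q).$$
Then $sq=2\zeta$ and $\nabla\zeta=s\zeta\nabla\log q=s(\nabla L-2\nabla v)$.

On a surface of curvature $-1$, Bochner's identity takes the form $\Delta\log q=-2+2\operatorname{div}(q^{-1}\Delta v\,\nabla v)$. Here this reads
$$\Delta\log q=-2+4u^2+\frac{2(1-u^2)^2}q+\frac{2(1-u^2)}q\nabla\log q\cdot\nabla v .$$
Consider the field
$$X=\zeta\nabla L-5s\nabla v=\zeta^2\nabla\log q+(7\zeta-5)\nabla v.$$
From the second expression,
$$\begin{aligned}\operatorname{div}X&=\frac{2|\nabla\zeta|^2}s+(8-u^2)\nabla\zeta\cdot\nabla v+(4u^2-2)\zeta^2+(1-u^2)^2s\zeta+(5-7\zeta)(1-u^2)\\
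&=2s|\nabla L|^2-u^2s\nabla L\cdot\nabla v+5-22\zeta-3\zeta^2-5u^2+u^2\zeta\,[11+4\zeta-(2-u^2)s].\end{aligned}$$
The square bracket is at least $9$.

**Step 2: the pointwise estimate.** Evaluate the functions of §3.1 at $U=u/t$, and let $\varphi(U)=\int_0^U(\Omega-7\sigma)\,dU'/U'$. Define
$$W=L+s+\varphi+\tfrac14u^2,\qquad Z=7(\sigma-s)\nabla v+\psi b_2,\qquad T=\mathcal LW+\operatorname{Div}Z .$$
We have $\nabla(L+s+\varphi)=\zeta\nabla L+(2s+\Omega-7\sigma)\nabla v$. Also $\nabla\Omega=\omega\nabla v$ and $\nabla\psi=(10\sigma-2\Omega)\nabla v$. Therefore
$$\begin{aligned}T={}&\operatorname{div}X+\omega q-(1-u^2)\Omega+2\zeta\, b_2\cdot\nabla L\\&+(\sigma-s)\nabla v\cdot(7b_1+3b_2)+\psi\, b_1\cdot b_2+\tfrac14\mathcal L(u^2).\end{aligned}$$

We use three estimates. First, completing the square,
$$2s|\nabla L|^2+(2\zeta b_2-u^2s\nabla v)\cdot\nabla L\ge-\frac{4\zeta^2u^2+u^4s^2q}{4s}\ge-\tfrac12|\nabla u|^2-\tfrac12u^2\zeta .$$
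Second,
$$\mathcal L(u^2)\ge4|\nabla u|^2-2u^2+2u^4-4u^2|\nabla u|\ge2|\nabla u|^2-2u^2 .$$
Third, the Cauchy–Schwarz inequality gives $(7+3u)^2\le40.5(1.25+8.5u^2)$, so
$$|\sigma-s|\sqrt q\,(7+3u)\le20.25\frac{(\sigma-s)^2}s+\zeta(1.25+8.5u^2).$$
Together with Step 1, these give
$$T\ge5-23.25\zeta-3\zeta^2+\omega q-20.25\frac{(\sigma-s)^2}s-\Omega-(5.5-\Omega)u^2-u|\psi| .$$

Since $q=2(1-s)/s$ and $2\omega=\sigma^2(29.25-6\sigma)$, we have the algebraic identity
$$5-23.25\zeta-3\zeta^2+\omega q=5-\xi^2(20.25+6\xi)+(29.25-6\sigma-3s)\frac{(\sigma-s)^2}s .$$
As $29.25-6\sigma-3s\ge20.25$, it follows that
$$T\ge5-\xi^2(20.25+6\xi)-\Omega-(5.5-\Omega)u^2-u|\psi|.\tag{6}$$
Lemma 3 now gives (5) with $T$ in place of $\operatorname{Div}Y$.

**Step 3: making the field bounded.** Since $U\le1/t$, the functions $\Omega,\varphi,\psi$ are bounded in terms of $t$. In particular $W\ge\log(2u^2)-C_t$. So there is $c=c(t)$ such that $W<c$ implies
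$$U\le0.1\quad\text{and}\quad5.5u^2+u|\psi|\le0.5 .$$
Choose a smooth $\Theta$ with $0\le\Theta''\le1$, with $\Theta=0$ on $(-\infty,c-2]$, and with $\Theta'=1$ on $[c,\infty)$. Put
$$Y=\nabla\Theta(W)-\Theta(W)(b_1-b_2)+\Theta'(W)Z .$$

With $\chi=y\Phi'/P$, we have $e^L=|y^2\Phi''/P-i\chi-\chi^2|^2+2|\chi|^2$. The Herglotz representation gives $y^j|\Phi^{(j)}|\le C_jP$. So $e^L$ and $u^2$ are smooth, and they and their gradients are bounded by absolute constants.

On the support of $Y$, the function $e^L$ is bounded below in terms of $t$. Also $s=2u^2e^{-L}$ and $s\nabla v=e^{-L}\nabla(u^2)$. For $U\le0.2486$, the functions $\sigma,\Omega,\varphi$ vanish and $\psi$ is constant. Hence $Y$ is locally Lipschitz on all of $\mathbb H$, and $|Y|\le C_t$.

Finally,
$$\operatorname{Div}Y=\Theta'(W)T+\Theta''(W)(|\nabla W|^2+\nabla W\cdot Z).$$
Where $W\ge c$ this equals $T$, so (5) holds. Where $W<c$, (6) gives $T\ge-21.75$, and $|Z|\le7\sqrt{2s\zeta}+0.5<5.5$. There the left side of (5) is at least
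$$-21.75-5.5^2/4+41(0.9)^2>3.$$
This proves (5). ∎

## 4. Proof of Theorem A

**Proposition 4.** *Let $t,\varepsilon$ be as in Proposition 2, and let $\tau=\pm t$. Every limit pair satisfies*
$$t(1-t^2)|\ell'(\tau)|\le(1+t^2-\varepsilon t^2)\,\ell(\tau)-\delta .$$

*Proof.* Fix a large $n$ and a probability vector $\nu$. The constants below depend on neither.

For $j\in\mathbb Z$, let $a_j=f_\tau(j/n)$ and $J_j=[a_{j-1},a_j]$. Put
$$\varrho=\sum_{j=1}^n\frac{\nu_j}{|J_j|}\mathbf 1_{J_j},\qquad\Phi(z)=\frac1{\pi i}\int_0^1\frac{\varrho(x')\,dx'}{x'-z}.$$
Then $P=\operatorname{Re}\Phi$ is the Poisson integral of $\varrho$, and
$$\pi i\,\Phi'(z)=Q(z):=\sum_{j=1}^n\frac{\nu_j}{(z-a_{j-1})(z-a_j)} .$$

Let $d:\mathbb R\to(0,\infty)$ be linear on each $J_j$, with $d(a_j)=|J_j|$. By (Q), adjacent intervals have comparable lengths. So $d$ is uniformly Lipschitz, and $d\asymp|J_j|$ on $J_j$.

Let $x\in J_i$ and $x'\in J_j$. Let $l$ be the length of the convex hull of $J_i\cup J_j$, and let $M=|i-j|+1$. By (Q) with $K=2$,
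$$|J_i|\le ClM^{-1/2},\qquad |J_j|\ge clM^{-2}.$$
Also $l\le C(d(x')+|x-x'|)$. Therefore $d(x)\le Cd(x')^{1/4}(d(x')+|x-x'|)^{3/4}$, and
$$\int_{\mathbb R}\frac{d(x)\,dx}{(d(x')+|x-x'|)^2}\le C\qquad\text{for all }x'.\tag{7}$$

Let $\mathcal R=\{|x|<2,\ d(x)<y<2\}$, where $n$ is so large that $d<1$ on $[-2,2]$. For $z\in\overline{\mathcal R}$ and $x'\in[0,1]$, the Lipschitz property gives
$$|z-x'|\ge c\,(d(x')+|x-x'|).\tag{8}$$
We estimate the four terms in Proposition 2.

*Boundary.* On the top and vertical sides, $P\le C$. On the bottom side, use the Poisson formula with (8) and (7). This gives $\int_{\partial\mathcal R}P|dz|\le C$.

*Mass.* By (8) and integration over half-annuli,
$$m(\mathcal R)=\int\varrho(x')\frac1\pi\int_{\mathcal R}\frac{dA(z)}{|z-x'|^2}\,dx'\le\int\varrho\log\frac1d+C\le\Lambda(\tau)+C .$$

*Second moment.* The Euclidean Laplacian of $P\log P$ is $|\Phi'|^2/P$. Apply Green's formula to $y$ and $P\log P$ on $[-2,2]\times[\eta,2]$. The top and vertical sides contribute $O(1)$, since $y|\Phi'|\le P\le C$ there. The bottom side contributes
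$$\int_{-2}^2\big(P\log P-\eta\,\partial_y(P\log P)\big)dx .$$
As $\eta\to0$, this tends to $\int\varrho\log\varrho=\Lambda(\tau)-h$ by bounded convergence. Hence
$$\int_{\mathcal R}u^2dm\le\Lambda(\tau)-h+C .$$

*First moment.* By (V),
$$(1-t^2)|\Lambda'(\tau)|\le\frac2\pi\int_{\mathbb H}\Big|Q(z)-\frac1{z(z-1)}\Big|dA .$$
Outside $[-2,2]^2$ the integrand is $O(|z|^{-3})$. Inside, $1/(z(z-1))$ is integrable.

Moreover, the integral of $|z-a_{j-1}|^{-1}|z-a_j|^{-1}$ over $\{0<y<d(x)\}$ is $O(1)$. For the part where $|z-a_j|\le2|J_j|$ this follows by scaling, and for the rest it follows from (7). Since $u\,dm=|\Phi'|dA$, we obtain
$$(1-t^2)|\Lambda'(\tau)|\le2\int_{\mathcal R}u\,dm+C .$$

Proposition 2 now yields
$$t(1-t^2)|\Lambda'(\tau)|\le\Lambda(\tau)-h+(1-\varepsilon)t^2\Lambda(\tau)+C_t .$$
Divide by $\log n$ and pass to the limit. ∎

*Proof of Theorem A.* Put
$$t=\frac k{\sqrt{1+12k^2}}<0.28,\qquad a=\frac{t^2}{1-t^2}=\frac{k^2}{1+11k^2}<\frac1{12},\qquad b=4a(1+a).$$
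We have
$$(1+a)(1+8a+8a^2)(1-10a)^2=1-11a-a^2(64-588a-1440a^2-800a^3)\le1-11a.$$
Therefore
$$b(1+2b)\le\frac{4a(1-11a)}{(1-10a)^2}=\frac{4k^2}{(1+k^2)^2}=:\beta .\tag{9}$$

For a limit pair $(\ell,\delta)$, define a holomorphic function $H$ on $\mathbb D$ by
$$H(\lambda^2)=\ell(\lambda)+\ell(-\lambda)-\delta.\tag{10}$$
By (3), $\operatorname{Re}H\ge0$, and $H$ is real on $(-1,1)$. By Herglotz's theorem, there is a positive measure $\kappa$ on $[0,1]$ with
$$H(w)=\int\frac{1-w^2}{(1-w)^2+4w\theta}\,d\kappa(\theta).$$

Add the two inequalities of Proposition 4, and use $\ell(\pm t)\ge\delta$ in the term containing $\varepsilon$. This gives
$$\frac{1+t^2}{1-t^2}H(t^2)-2t^2H'(t^2)\ge\delta(1+2\varepsilon a).$$
The left side is the $\kappa$-integral of
$$\frac1{1+b\theta}+\frac{2b(1+b)\theta}{(1+b\theta)^2}\le1+b(1+2b)\theta\le\frac1{1-\beta\theta},$$
where the last step uses (9). Consequently
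$$2\operatorname{Re}\ell(ik)-\delta=H(-k^2)=\frac{1-k^2}{1+k^2}\int\frac{d\kappa}{1-\beta\theta}\ge\frac{1-k^2}{1+k^2}\,\delta(1+2\varepsilon a).$$
By Lemma 1,
$$D(k)\le\frac{1+k^2}{1+(1-k^2)\varepsilon a}\le1+k^2-\frac{k^2(1-k^2)}{25}\cdot\frac{(1+k^2)(1-t)}{1+11.04k^2}.$$

It remains to check that $(1+k^2)(1-t)(1+8k)\ge1+11.04k^2$.

For $k\le0.28$, use $t\le k$ and $(1-k)(1+8k)\ge1+17k^2$.

For $k\ge0.28$, use $1-t\ge0.72$. The difference of the two sides is then at least $5.76k(1-k)^2+1.2k^2-0.28$. The first term exceeds $0.28$ when $k\le\frac12$, and the second does when $k\ge\frac12$. ∎

## 5. Proof of Theorem B

For a dyadic interval $I$, let $c_I$ be its midpoint and $I_\pm$ its halves. Put $\square_I=I\times(0,|I|]$ and $z_I=c_I+2i|I|$.

For $\mu\in\mathcal M$, let $B_I$ be the coefficient of $\lambda^2$ in $-\log(f_\lambda(z_I)-f_\lambda(\bar z_I))$. It is real. Put
$$g_I(\mu)=\tfrac12(B_{I_-}+B_{I_+})-B_I .$$
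This quantity does not depend on the affine normalization of $f_\lambda$. Hence $g_{A(I)}(\mu)=g_I(\mu\circ A)$ for increasing real affine maps $A$.

By (Q), the logarithm of a ratio of increments of $f_\lambda$ over nearby pairs of points at comparable distances has bounded real part on $|\lambda|\le\frac12$. Its $\lambda^2$-coefficient is therefore bounded. This gives $|B_{I_\pm}-B_I|\le C$. It also shows that, for $I=[(j-1)/n,j/n]$, the number $B_I$ is within $C$ of the $\lambda^2$-coefficient of $-\log r_j$.

Let $\mathcal D_N$ be the set of dyadic $I\subset[0,1]$ with $|I|>2^{-N}$. Regard $\nu$ as a measure on $[0,1]$. Telescoping shows that the $\lambda^2$-coefficient of $\Lambda$ is
$$\Lambda_2=\sum_{I\in\mathcal D_N}\nu(I)g_I+O(1+V),\qquad V=\sum_{I\in\mathcal D_N}|\nu(I_-)-\nu(I_+)|.\tag{11}$$
Define
$$\gamma=\sup_{\mu\in\mathcal M}\ \limsup_{N\to\infty}\frac1{N\log2}\sum_{I\in\mathcal D_N}|I|g_I(\mu)\in[0,\infty).$$
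We prove Theorem B with $\gamma$ in place of $\Sigma^2$. Comparison with (1) then gives $\gamma=\Sigma^2$.

### 5.1. Locality and trees

For $E\subset\mathbb H$, put $m_I(E)=\int_E|I|\,(|I|+|z-c_I|)^{-3}dA$.

**Lemma 5.** *Suppose that $\mu,\mu'\in\mathcal M$ agree on $\mathbb H\setminus E$, and that $E$ is at distance at least $|I|/4$ from $z_I$, $z_{I_-}$ and $z_{I_+}$. Then $|g_I(\mu)-g_I(\mu')|\le Cm_I(E)^{3/4}$.*

*Proof.* We may take $I=[0,1]$. For a quasiconformal map $f$ fixing $0,1,\infty$, write $\rho_J=f(z_J)-f(\bar z_J)$ and
$$G=\log\rho_I-\tfrac12\log\rho_{I_-}-\tfrac12\log\rho_{I_+}.$$
Fix $|\lambda|=1/9$, and move the Beltrami coefficient of $f$ linearly from $\lambda\mu$ to $\lambda\mu'$. All these maps are $\frac54$-quasiconformal.

In the formula (V) for the derivative of $G$, the terms $1/(w(w-1))$ cancel. The remaining kernel is $O(|w|^{-3})$ at infinity. By (Q), its poles stay at a definite distance from $f(E^*)$, where $E^*$ is the union of $E$ and its reflection. So the derivative of $G$ is at most $C\int_{f(E^*)}(1+|w|)^{-3}dA$ in modulus.

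Let $E_0=E\cap\mathbb D$ and $E_j=E\cap\{2^{j-1}\le|z|<2^j\}$. On $E_j^*$ we have $1+|f|\asymp|f(2^j)|\ge c2^{4j/5}$. By (A), the integral is at most
$$C\sum_j2^{-4j/5}(4^{-j}|E_j|)^{4/5}\le C\sum_jm_I(E_j)^{4/5}\le Cm_I(E)^{3/4}.$$
The last step uses $m_I(E_j)\le\min(m_I(E),C2^{-j})$. Cauchy's estimate in $\lambda$ finishes the proof. ∎

A *tree with top $I_0$* is a finite family of dyadic subintervals of $I_0$ that contains $I_0$ and the parent of each of its other members.

**Lemma 6.** *There is an absolute constant $C$ such that, for every $\mu\in\mathcal M$ and every tree $\mathcal T$ with top $I_0$,*
$$\sum_{I\in\mathcal T}|I|\,(g_I(\mu)-\gamma\log2)\le C|I_0| .$$

*Proof.* We may take $I_0=[0,1]$. Call $J$ a *leaf* if $J\notin\mathcal T$ but its parent is in $\mathcal T$. The leaves partition $[0,1]$. Let $S$ be $\square_{I_0}$ with the boxes $\square_J$ of the leaves removed.

We claim that if $\mu'\in\mathcal M$ agrees with $\mu$ on $S$, then
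$$\sum_{I\in\mathcal T}|I|\,|g_I(\mu)-g_I(\mu')|\le C_0,\tag{12}$$
with $C_0$ absolute. To prove this, change $\mu$ to $\mu'$ on one box $\square_J$ at a time, and then on $\mathbb H\setminus\square_{I_0}$, always together with the reflected set.

Fix a leaf $J$. Lemma 5 applies to $E=\square_J$ and every $I\in\mathcal T$. Write $|I|=r|J|$ and $j=1+\lfloor\operatorname{dist}(I,J)/|I|\rfloor$. Each pair $(r,j)$ corresponds to boundedly many $I$.

- If $r\ge1$, then $m_I(\square_J)\le Cr^{-2}j^{-3}$. The sum of $|I|m_I(\square_J)^{3/4}$ over this generation is at most $C|J|r^{-1/2}$.
- If $r<1$, then $m_I(\square_J)\le C\min(j^{-1},r^{-2}j^{-3})$. The sum over this generation is at most $C|J|r^{3/4}$.

Summing over dyadic $r$ gives $C|J|$, and summing over the leaves gives $C$.

For $E=\mathbb H\setminus\square_{I_0}$, Lemma 5 applies when $|I|\le\frac14$. The at most three other intervals contribute $O(1)$. Here $m_I(E)\le C/j$, with $j=1+\operatorname{dist}(I,\{0,1\})/|I|$. So the generation of length $r$ contributes at most $Cr^{3/4}$. This proves (12).

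Now iterate the increasing affine maps of $[0,1]$ onto the leaves. This partitions the dyadic subintervals of $[0,1]$ into copies of $\mathcal T$. Up to a null set, it also partitions $\square_{I_0}$ into copies of $S$. Define $\tilde\mu\in\mathcal M$ by transplanting $\mu|_S$ to every copy, with $\tilde\mu=0$ on the rest of $\mathbb H$.

Suppose the sum in the lemma exceeds $C_0$. By (12) and affine covariance, there is $\eta>0$ such that every copy $\mathcal T'$ satisfies
$$\sum_{I\in\mathcal T'}|I|(g_I(\tilde\mu)-\gamma\log2)\ge\eta\sum_{I\in\mathcal T'}|I| .$$
The copies contained in $\mathcal D_N$ cover all of it except part of its last few generations, whose number is bounded independently of $N$. Hence
$$\sum_{I\in\mathcal D_N}|I|g_I(\tilde\mu)\ge(\gamma\log2+\eta)N-O(1).$$
This contradicts the definition of $\gamma$. ∎

### 5.2. The upper bound

Put $w_I=\nu(I)/|I|$. For $\alpha>0$, the family $\{I\in\mathcal D_N:w_I>\alpha\}$ is a disjoint union of maximal trees. The top $I$ of such a tree is either $[0,1]$ or satisfies $w_{\hat I}\le\alpha<w_I$, where $\hat I$ is the parent of $I$. Apply Lemma 6 to each tree and integrate in $\alpha$:
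$$\sum_{I\in\mathcal D_N}\nu(I)(g_I-\gamma\log2)\le C\Big(1+\sum_{I\in\mathcal D_N,\ I\ne[0,1]}|I|(w_I-w_{\hat I})_+\Big)\le C(1+V).$$

We have $\sum_{I\in\mathcal D_N}\nu(I)=N$. The chain rule for entropy, Pinsker's inequality and the Cauchy–Schwarz inequality give
$$N\log2-h\ge\frac12\sum_{I\in\mathcal D_N,\ \nu(I)>0}\frac{|\nu(I_-)-\nu(I_+)|^2}{\nu(I)}\ge\frac{V^2}{2N}.$$

Write $\ell=1+\sum_{j\ge1}\ell_j\lambda^j$. By (11) and the last two displays, every limit pair satisfies
$$\ell_2\le\gamma+C\sqrt{1-\delta}.$$
The $\ell_j$ are real, and $|\ell_j|\le2$ because $\operatorname{Re}\ell>0$. So $\operatorname{Re}\ell(ik)=1-\ell_2k^2+O(k^4)$ uniformly for $k\le\frac12$. It follows that
$$\frac\delta{\operatorname{Re}\ell(ik)}\le1+\gamma k^2-(1-\delta)+Ck^2\sqrt{1-\delta}+Ck^4\le1+\gamma k^2+C'k^4 .$$
Lemma 1 gives the upper bound for $k\le\frac12$. For $k>\frac12$ it is trivial.

### 5.3. The lower bound

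We use Astala's theorem that $D(k)$ is unchanged when Hausdorff dimension is replaced by upper Minkowski dimension ([A1]; see also [I, §1.2]). With Lemma 1, it gives $D(k)\ge\delta/\operatorname{Re}\ell(ik)$ for every limit pair.

Take $\nu$ uniform, so that $\delta=1$ and $V=0$. By (11) and the definition of $\gamma$, there are such limit pairs with $\ell_2$ arbitrarily close to $\gamma$.

The function $H$ of (10) has $H(0)=1$ and $H'(0)=2\ell_2$. So
$$\frac{H(w)-1}{H(w)+1}=wG(w),$$
where $G$ is holomorphic, $|G|\le1$, $G(0)=\ell_2$, and $G$ is real on $(-1,1)$. The Schwarz–Pick lemma gives
$$D(k)\ge\frac2{1+H(-k^2)}=1+k^2G(-k^2)\ge1+k^2\,\frac{\ell_2-k^2}{1-\ell_2k^2}.$$
Let $\ell_2\to\gamma$. The two bounds give $D(k)=1+\gamma k^2+O(k^4)$, so $\gamma=\Sigma^2$ by (1). This proves Theorem B. ∎
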